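\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\SQ}{\mathit{SQ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\vn}{V^\natural}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\pen}{{(-3,1)}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{A Direct Route to the Avatars of\\ Thompson Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}

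\begin{document}
\maketitle

\begin{abstract}
The Thompson group appears in moonshine both in weight zero and in weight one-half. Duncan, Harvey and Rayhaun showed that each appearance has a partner, or avatar, in the other weight. Their proof uses Rademacher sums, a machine verification of congruences, and a divisor computation for each conjugacy class. We give a proof of both of their existence theorems that can be checked by hand. We write down a virtual module of weight one-half in closed form, in terms of the moonshine module and its 3C-twisted sector. Its product formula is the restriction of a known denominator identity to a twisted diagonal. This module lifts to the twisted sector itself, and not only to its tensor cube.
\end{abstract}

\tableofcontents

\section{Introduction}

The existence of a moonshine module in weight one-half is usually proved by specifying its McKay--Thompson series, and then checking enough congruences to know that their coefficients are virtual characters. In this paper we treat a case in which one can begin with the module, so that there are no congruences to check.

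\subsection{Two Weights}

An element $z$ in the class 3C of the monster $\MM$ has centralizer $\langle z\rangle\times\Th$. The Thompson group $\Th$ therefore acts on the moonshine module $\vn$ and on its $z$-twisted sector $\vn_{\rm 3C}$. We write $\wT_g$ for the rescaled graded trace of $g\in\Th$ on the latter, so that
\begin{equation}
\wT_1(\tau)=j(\tau)^{\frac13}=q^{-\frac13}(1+248q+4124q^2+34752q^3+213126q^4+\dots).
\end{equation}
These functions go back to Queen \cite{Que}. They belong to generalized monstrous moonshine, which was proved by Carnahan \cite{CarIV}.

The function $j^{\frac13}$ is the Borcherds product of the weight $\frac12$ form
\begin{equation}\label{eqn:f3}
f_3(\tau)=q^{-3}-248q+26752q^4-85995q^5+\dots
\end{equation}
studied in \cite{Zag}. Harvey and Rayhaun \cite{HR} conjectured that $2f_3+248\sum_s q^{s^2}$ is the signed graded dimension of a $\Th$-module $W^\pen$ with prescribed modular McKay--Thompson series, and Griffin and Mertens \cite{GM} proved this. As noted in \cite{HR}, the Borcherds product accounts for the presence of $\Th$ only at the square exponents of $f_3$.

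\subsection{The Avatars}

Duncan, Harvey and Rayhaun \cite{DHR} compared these two modules by means of an equivariant Borcherds product $\SQ$, developed in \cite{DHRb}. Their main results are Theorems 4.2 and 4.5 of \cite{DHR}. The first produces a module $\SQ(W^\pen)$ of weight zero, whose series are the $\wT_g^2$ when $g$ is $3$-regular, that is, of order prime to $3$. The second produces a module $W_{\rm 3C}$ of weight one-half with $\SQ(W_{\rm 3C})=(\vn_{\rm 3C})^{\otimes3}$, and relates it to $W^\pen$ on $3$-regular elements.

They specify the series of $W_{\rm 3C}$ class by class, mostly as Rademacher sums with theta corrections. They verify the Brauer--Thompson congruences by computer up to $O(q^{1920})$. They then identify the Borcherds products by comparing divisors, again class by class.

\subsection{A Twisted Diagonal}

The denominator identity of Carnahan's Lie algebra for the class 3C is a product formula for $\wT_g(\sigma)-\wT_g(\tau)$. Our observation is that on the twisted diagonal $\sigma=\tau+1$ this difference is a constant multiple of $\wT_g(\tau)$. So $\wT_g$ is itself a product, whose $m$-th exponent is a finite signed sum built from subspaces of $\vn$ and $\vn_{\rm 3C}$. This sum is naturally a function of $m^2$, and it still makes sense when $m^2$ is replaced by any discriminant $D$. We take it as the definition of a module $W$. For the coefficients in \eqref{eqn:f3} it gives
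\begin{equation}
\begin{split}
26752&=65628-34752-4124,\\
-85995&=2\cdot65628-213126-4124-1,
\end{split}
\end{equation}
where $65628=\frac13\cdot196884$ is the dimension of each eigenspace of $z$ on the weight two subspace of $\vn$.

The series of $W$ are built from principal moduli and theta series. Their modularity comes from a trace over at most four cosets, and their poles can be located by one estimate that covers all $3$-regular classes.

The restriction of a two-variable product to a diagonal is the method of Zagier \cite{Zag}, and it is a general principle that restricting a Borcherds product contracts its input against a theta series (see \cite{Ma}). The two-variable product for 3C is discussed in \S~3.5 of \cite{CarII}. What we add is the use of the twisted diagonal, and the module that results from it.

We take as known the two older moonshines, as \cite{DHR} does, including the denominator identity on which the proof of generalized moonshine rests. We use no theorem of \cite{DHR} or \cite{DHRb}. The singular theta lift enters only at the end, to show that the series of $\SQ(W^\pen)$ are weakly holomorphic when $3$ divides $o(g)$. There we use the same repackaging as \cite{DHRb} (cf.\ \cite{CarII,WW}).

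\subsection{Overview}

Notation is listed in \S~\ref{sec:not}, and the known results that we need are stated in \S~\ref{sec:pre}. We define $W$ and compute its products in \S~\ref{sec:pro}, prove modularity in \S~\ref{sec:lev}, and locate poles in \S~\ref{sec:pol}. The two existence theorems are deduced in \S~\ref{sec:ava}. We conclude in \S~\ref{sec:sum}. Two short tables of known data appear in \S~\ref{app}.

\section{Notation}\label{sec:not}

\begin{small}
\begin{list}{}{\itemsep -1pt \labelwidth 14ex \leftmargin 16ex}
\item[$A_k$, $a_g(k)$] The subspace of $\vn_{\rm 3C}$ where $L_0-1=\frac k9$, and the trace of $g$ on it.
\item[$B^r_k$] The subspace of $\vn$ where $L_0-1=k$ and $z$ acts as $\omega^r$.
\item[$\chi$] The character of the $248$-dimensional irreducible $\Th$-module $\mathbf{248}$.
\item[$\ex(x)$, $q$, $\omega$] We put $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $\omega=\ex(\frac13)$.
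\item[$\ve_s$] The standard basis vectors of $\CC^2$, indexed by $s\bmod 2$.
\item[$\Gamma^0(M)$] The matrices in $\SL_2(\ZZ)$ whose upper right entry is divisible by $M$.
\item[$O(q^x)$] A bound by a multiple of $|q|^x$ as $\Im(\tau)\to\infty$.
\item[$S_g$] The function $S_g(\tau)=\wT_g(3\tau)=\sum_k a_g(k)q^k$.
\item[$t^x$] The matrix $\sm1x01$. We put $t=t^1$.
\item[$T_x$] The McKay--Thompson series of $x\in\MM$ on $\vn$.
\item[$\wT_g$] The function denoted $\wT_{{\rm 3C},g}$ in \cite{DHR}.
\end{list}
\end{small}

\section{Preliminaries}\label{sec:pre}

\subsection{Fuchsian Groups}\label{sec:fuc}

Let $h$ divide $\gcd(n,24)$ and let $\Sigma$ be a group of exact divisors of $n/h$. The group $\Gamma_0(n|h)+\Sigma$ consists of the matrices of determinant $1$ of the form
\begin{equation}\label{eqn:w}
w=\frac1{\sqrt m}\begin{pmatrix}am&b/h\\cn&dm\end{pmatrix},\qquad a,b,c,d\in\ZZ,\quad m\in\Sigma.
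\end{equation}
It is generated by
\begin{enumerate}\itemsep0pt
\item[(i)] $\Gamma_0(nh)$ and, for each $m\in\Sigma$, the Atkin--Lehner involution of $\Gamma_0(nh)$ supported on the primes dividing $m$;
\item[(ii)] $t^{1/h}$;
\item[(iii)] $\sm10n1$.
\end{enumerate}
Monstrous moonshine \cite{CN,Bor92} (see also \cite{Fer}) attaches a symbol $n|h+\Sigma$ to each $x\in\MM$ of order $n$. We have $T_x(w\tau)=\lambda_x(w)T_x(\tau)$ for a character $\lambda_x$ of $\Gamma_0(n|h)+\Sigma$, whose values on the three kinds of generator are
\begin{equation}\label{eqn:lambda}
1,\qquad \ex(-\tfrac1h),\qquad \ex(\pm\tfrac1h).
\end{equation}
The last sign is $+$ exactly when $n/h\in\Sigma$. The function $T_x=q^{-1}+O(q)$ is a principal modulus for $\ker\lambda_x$, so its only poles are at the cusps $w\infty$.

\subsection{Modular Forms}\label{sec:mod}

For real $x,y$ define
\begin{equation}
\theta[x,y](\tau):=\ex(xy)\sum_{s\in\ZZ}\ex(sy)\,q^{(s+2x)^2/4}\,\ve_s,\qquad\theta:=\theta[0,0].
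\end{equation}
Thus $\theta$ is the function $\theta_1^0$ of \cite{DHR}. For $F:\HH\to\CC^2$ and $\gamma=\sm abcd\in\SL_2(\ZZ)$ put
\[
(F|\gamma)(\tau):=(c\tau+d)^{-\frac12}\varrho(\gamma)F(\gamma\tau),
\]
where $\varrho(\gamma)$ is the constant matrix for which $\theta|\gamma=\theta$. This is a right action, and $t$ multiplies $q^x\ve_s$ by $\ex(x-\frac{s^2}4)$. We say that $F$ \emph{has level $N$} if it is holomorphic, is fixed by $\Gamma_0(N)$, and grows at most exponentially at the cusps. The holomorphy and growth conditions will be evident for all the $\CC^2$-valued functions that we construct.

The transformation law of the Jacobi theta functions (\S\S~1 and 5 of \cite{EZ}) reads
\begin{equation}\label{eqn:theta}
\theta[x,y]\,\big|\,\gamma=\theta[(x,y)\gamma].
\end{equation}
We need the two special cases
\begin{equation}
\vartheta:=\theta[0,\tfrac13]=\sum_s\omega^sq^{s^2/4}\ve_s,\qquad
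\vartheta^*:=\theta[\tfrac13,0]=\sum_{s\equiv1\,(3)}q^{s^2/36}\ve_s.
\end{equation}
For integers $u,v$ with $3\nmid v$ we have $\theta[3u,\frac v3]=\vartheta$ and $\theta[\frac v3,3u]=\vartheta^*$. So \eqref{eqn:theta} gives
\begin{equation}\label{eqn:rules}
\vartheta|\gamma=\vartheta\ \text{ if }9\mid c,\qquad
\vartheta^*|\gamma=\vartheta^*\ \text{ if }9\mid b,\qquad
\vartheta^*|\gamma=\vartheta\ \text{ if }9\mid a.
\end{equation}

If $F=(F_0,F_1)$ has level $N$ and every $F|\gamma$ is $O(1)$, then $\breve F(\tau):=F_0(4\tau)+F_1(4\tau)$ is a holomorphic modular form of weight $\frac12$ for $\Gamma_0(4N)$. Suppose also that $128\nmid N$ and that the odd part of $N$ is square-free. Then the Serre--Stark theorem \cite{SS} says that $\breve F$ is a linear combination of the series $\sum_sq^{k^2s^2}$ with $k^2\mid N$.

\subsection{Modules}\label{sec:mdl}

We consider virtual $\Th$-modules $X=\bigoplus_DX_D$, graded by the integers $D\geq-3$ with $D\equiv0,1\bmod4$. The McKay--Thompson series of $X$ are
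\[
F^X_g:=\sum_D\tr(g|X_D)\,q^{D/4}\,\ve_D .
\]
In the terminology of \cite{DHR}, the module $X$ is \emph{rational} if these traces are integers. It is \emph{weakly holomorphic of weight $\frac12$ and index $1$} if for each $g$ there is an $N$ with $o(g)\mid N\mid o(g)^2$ such that $F^X_{g^k}$ has level $N/k$ for all $k\mid N$. For this it suffices that every $F_g^X$ have level $o(g)^2$, because
\begin{equation}\label{eqn:div}
o(g^k)^2=\frac{o(g)^2}{\gcd(k^2,o(g)^2)}\quad\text{divides}\quad\frac{o(g)^2}k\qquad\text{when }k\mid o(g)^2.
\end{equation}

For a virtual module $Y$ put $\det(1-gx|Y):=\exp(-\sum_{k>0}\tr(g^k|Y)\frac{x^k}k)$. The coefficients of this power series are virtual characters, as we see by expanding in exterior and symmetric powers. Set $H:=\frac13\dim X_{-3}-\frac1{12}\dim X_0$ and
\begin{equation}\label{eqn:Psi}
\Psi^X_g:=q^{-H}\prod_{m>0}\det(1-gq^m|X_{m^2}),\qquad
\eta^X_g:=q^{\frac1{12}\dim X_0}\prod_{m>0}\det(1-gq^m|X_0)^2.
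\end{equation}
For rational $X$ the function $\eta^X_g$ is an eta quotient, whose weight is the multiplicity of the eigenvalue $1$ of $g$ on $X_0$. By definition, $\SQ(X)$ is the virtual graded module with McKay--Thompson series
\begin{equation}\label{eqn:SQ}
T^X_g:=\frac{\Psi^X_g}{\eta_g^X}=q^{-\frac13\dim X_{-3}}\prod_{m>0}\det(1-gq^m|X_{m^2}-2X_0).
\end{equation}
It is \emph{weakly holomorphic of weight $0$} if each $T^X_g$ is the expansion of a modular function, of some level, with no poles in $\HH$.

\subsection{Weight Zero}\label{sec:zer}

The normalizer of $\langle z\rangle$ in $\MM$ is the direct product of $\Th$ with a symmetric group on three letters, and $\Th$ is perfect with trivial Schur multiplier \cite{ATLAS}. So projective actions of $\Th$ lift uniquely to linear ones. Conjugation by an involution in the other factor shows that the $z$-twisted and $z^2$-twisted sectors are isomorphic as $\Th$-modules, that $B^r_k\cong B^{-r}_k$, and that $T_{gz}=T_{gz^2}$. Hence
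\begin{equation}\label{eqn:B}
\sum_k\tr(g|B^r_k)q^k=\tfrac13\left(T_g+(\omega^r+\omega^{-r})T_{gz}\right).
\end{equation}
The space $A_k$ vanishes unless $k$ is an integer congruent to $2$ modulo $3$, and $A_2=\mathbf{248}$. For $k\leq0$ the only non-zero spaces $A_k$ and $B^r_k$ are the trivial one-dimensional modules $A_{-1}$ and $B^0_{-1}$.

Let $g\in\Th$ have order $n$, and symbol $n|h+\Sigma$ as an element of $\MM$. Put $N_g:=nh$ if $3\nmid n$, and $N_g:=n^2$ otherwise. In both cases $N_g\mid n^2$. The following facts are read off from the tables of \cite{CN} and the known invariance groups of the $S_g$ and $\wT_g^3$. (See \cite{Que,FMN}. These groups are collected in \S~A.2 of \cite{DHR}.)
\begin{enumerate}
\item[(Z1)] The function $S_g$ has integer coefficients and is a weakly holomorphic modular function for $\Gamma_0(9N_g)$.
\item[(Z2)] If $3\nmid n$ then $h\mid4$, the set $\Sigma$ contains neither $2$ nor $3$, and $gz$ has symbol $3n|3h+\Sigma$. Moreover $S_g=T_{gz}$ and $\wT_g^3=T_g+3\chi(g)$. (See Table~\ref{tab:reg}.)
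\end{enumerate}

We also need the twisted denominator identity for the class 3C,
\begin{equation}\label{eqn:den}
\frac{\sum_ka_g(k)(x^k-y^k)}{x^{-1}-y^{-1}}
=\prod_{u,v>0}\det(1-gx^uy^v|A_{uv})\,\det(1-gx^{3u}y^{3v}|B^{u-v}_{uv}),
\end{equation}
which holds in $\ZZ[[x,y]]$ for every $g\in\Th$. It is due to Carnahan, and we explain how to translate his statement into this form.

The irreducible modules for the fixed-point subalgebra $(\vn)^z$ form a group of order $9$ under fusion, and three of them lie in each $z^i$-twisted sector \cite{EMS}. In \S~2 of \cite{CarIV} the sum of the $z^i$-twisted sectors over $i\bmod9$ is graded by $(\ZZ/9\ZZ)^2$. Each non-zero piece $V^{i,j}$ is one of these irreducible modules, lies in the $z^i$-twisted sector, and has $L_0\equiv\frac{ij}9\bmod1$. Fusion adds the indices. By Propositions 3.2.6 and 4.1.1 of \cite{CarIV} there is a Fricke Lie algebra $\mathfrak m$ with an action of $\Th$, whose root space $\mathfrak m_{u,v}$ is the subspace of $V^{u,v}$ where $L_0-1=\frac{uv}9$. Its twisted denominator identity (Corollary 3.7 of \cite{CarF}) equates the left side of \eqref{eqn:den} with $\prod_{u,v>0}\det(1-gx^uy^v|\mathfrak m_{u,v})$.

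It remains to name the root spaces. If $3\nmid u$ then $L_0\bmod1$ determines the second index, so $\mathfrak m_{u,v}\cong A_{uv}$. The indices of the non-zero $V^{i,j}$ form a group of order $27$, which must therefore be $\{(i,j):3\mid i+j\}$. The remaining pieces $V^{3u,3v}$ are eigenspaces of $z$ on $\vn$, and the eigenvalue is a non-trivial character of $(u,v)$. Now $V^{4,2}$ and $V^{1,-1}$ are the same summand of the $z$-twisted sector, so $V^{3,3}=(\vn)^z$. Thus the eigenvalue is $\omega^{\pm(u-v)}$, and $\mathfrak m_{3u,3v}\cong B^{u-v}_{uv}$, as in \eqref{eqn:den}.

\subsection{Weight One-Half}\label{sec:hal}

Write $F^\pen_g$ and $T^\pen_g$ for $F^X_g$ and $T^X_g$ when $X=W^\pen$. The function $F^\pen_g$ is twice a Rademacher sum for $\Gamma_0(n)$, where $n=o(g)$, plus holomorphic theta series. We use the following parts of its description in \cite{HR,GM}. (The vector-valued formulation is in \S~A.1 of \cite{DHR}.)
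\begin{enumerate}
\item[(H1)] The coefficients are integers, and $\breve F^\pen_g=2q^{-3}+\chi(g)+O(q^4)$. The coefficient of $q^4$ vanishes if $n=8$.
\item[(H2)] The function $F^\pen_g$ has level $n^2$, and for $\gamma=\sm abcd\in\SL_2(\ZZ)$ we have
\[
F^\pen_g|\gamma=\begin{cases}2\ex(\alpha_g\tfrac{cd}n)\,q^{-\frac34}\ve_1+O(1)&\text{if }n\mid c,\\ O(1)&\text{otherwise.}\end{cases}
\]
\item[(H3)] The constants $\alpha_g\in\QQ/\ZZ$ are those in Table~\ref{tab:alpha}. By inspection they depend only on $\langle g\rangle$, and satisfy $\gcd(n,24)\alpha_g=0$ and $\alpha_{g^k}=k\alpha_g$ for $k\mid n$.
\end{enumerate}

\subsection{Theta Lifts}\label{sec:lif}

The results in this subsection are used only in the proof of Theorem~\ref{thm:zero}. Let $F^{(i,j)}$, for $(i,j)\in(\ZZ/N\ZZ)^2$, be holomorphic $\CC^2$-valued functions of at most exponential growth, and put
\begin{equation}\label{eqn:check}
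\check F_{i,l}:=\frac1N\sum_{j\bmod N}\ex(-\tfrac{jl}N)F^{(i,j)}.
\end{equation}
The condition
\begin{equation}\label{eqn:cov}
F^{(i,j)}|\gamma=F^{(i,j)\gamma}\quad\text{for all }\gamma\in\SL_2(\ZZ)
\end{equation}
is equivalent, by Fourier inversion, to the two relations
\[
\check F_{i,l}|t=\ex(\tfrac{il}N)\check F_{i,l},\qquad
\check F_{i,l}\big|\sm0{-1}10=\frac1N\sum_{i',l'}\ex(-\tfrac{il'+i'l}N)\check F_{i',l'}.
\]
These say that $\check F$ is a weakly holomorphic form of weight $\frac12$ for the Weil representation of the lattice $I\!I_{1,1}(N)\oplus\langle2\rangle$. The space of such forms has a basis with rational Fourier coefficients \cite{McG}.

Suppose that the coefficients of $\check F$ at non-positive exponents are integers. Let $\check C_l(D)$ be the coefficient of $q^{D/4}\ve_D$ in $\check F_{0,l}$, and assume that it vanishes for $D<-3$. Put $H=\sum_l(\frac13\check C_l(-3)-\frac1{12}\check C_l(0))$. Then Theorem 13.3 of \cite{Bor98} says that
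\begin{equation}\label{eqn:bor}
q^{-H}\prod_{m>0}\ \prod_{l\bmod N}\left(1-\ex(\tfrac lN)q^m\right)^{\check C_l(m^2)}
\end{equation}
converges for large $\Im(\tau)$, and extends to a meromorphic modular form of weight $\check C_0(0)$, with a character, for a subgroup of finite index in $\SL_2(\ZZ)$. Its order at any point of $\HH$ is a sum of coefficients of $\check F$ at negative exponents. The character has finite order by \cite{Bor00}.

\section{Results}

\subsection{Products}\label{sec:pro}

Let $\psi^3$ be the Adams operation on virtual modules, so that $\tr(g|\psi^3Y)=\tr(g^3|Y)$. For $D\equiv0,1\bmod4$ define
\begin{equation}\label{eqn:W}
W_D:=\sum_{r}B^r_{\frac{D-r^2}4}
\;-\sum_{r\equiv1\,(3)}A_{\frac{9D-r^2}4}
\;+\sum_{r\equiv1\,(3)}\psi^3A_{\frac{D-r^2}4}
\;-\sum_{r\equiv0\,(3)}\psi^3A_{\frac{D-r^2}4},
\end{equation}
where $r$ runs over integers of the same parity as $D$. The sums are finite, so $W_D$ is a virtual $\Th$-module. Its character is rational-valued by \eqref{eqn:B} and (Z1), and hence integer-valued. Directly from the definition,
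\begin{equation}\label{eqn:low}
W_D=0\ \text{ for }D<-3,\qquad W_{-3}=\mathbf1,\qquad W_0=0,\qquad W_1=-\mathbf{248}.
\end{equation}

\begin{pro}\label{pro:prod}
We have $T^W_g=\wT_g$ for every $g\in\Th$.
\end{pro}

\begin{proof}
Put $x=\omega y$ and $y=q^{\frac13}$ in \eqref{eqn:den}. Since $a_g(k)=0$ unless $k\equiv-1\bmod3$, the left side becomes $q^{\frac13}\wT_g$.

On the right side, $A_{uv}$ vanishes unless $\{u,v\}\equiv\{1,2\}\bmod3$. In that case write $u+v=3m$. The factors for $(u,v)$ and $(v,u)$ combine to give
\[
\det(1-\omega gq^m|A_{uv})\det(1-\omega^2gq^m|A_{uv})
=\frac{\det(1-gq^{3m}|\psi^3A_{uv})}{\det(1-gq^m|A_{uv})}.
\]
Exactly one of these two pairs has $u-v\equiv1\bmod3$. So the right side is $\prod_{m>0}\det(1-gq^m|Y_m)$, where
\[
Y_m=\sum_{u+v=m}B^{u-v}_{uv}
-\sum_{\substack{u+v=3m\\u-v\equiv1\,(3)}}A_{uv}
+\sum_{\substack{u+v=m\\u-v\equiv1\,(3)}}\psi^3A_{uv}.
\]
We may let $u$ and $v$ run over all integers here, because a term with $uv\leq0$ vanishes unless $uv=-1$, and then $u+v=0$. Substituting $r=u-v$ gives the first three sums in \eqref{eqn:W} for $D=m^2$. The fourth sum vanishes for this $D$, since $3\mid r$ implies $\frac{m^2-r^2}4\equiv m^2\not\equiv2\bmod3$. Thus $Y_m=W_{m^2}$, and the claim follows from \eqref{eqn:SQ} and \eqref{eqn:low}.
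\end{proof}

\subsection{Levels}\label{sec:lev}

Write $F_g:=F^W_g$, and consider
\[
P_g(\tau):=\wT_g(\tfrac\tau3)\,\vartheta^*(\tau)=\sum_k\sum_{r\equiv1\,(3)}a_g(k)\,q^{\frac{4k+r^2}{36}}\,\ve_r .
\]
The action of $t$ multiplies the $(k,r)$ term by $\ex(\frac{k-2r^2}9)$. For a non-zero term this is a cube root of unity, and it equals $1$ exactly when $9\mid4k+r^2$. So $P_g$ is fixed by $t^3$, and
\[
U_g:=P_g+P_g|t+P_g|t^2
\]
is three times the generating function of the second sum in \eqref{eqn:W}. The last two sums together contribute $-S_{g^3}\vartheta$. Using \eqref{eqn:B} for the first sum, we obtain
\begin{equation}\label{eqn:F}
3F_g=T_g\,\theta+(2T_{gz}-3S_{g^3})\,\vartheta-U_g.
\end{equation}

\begin{pro}\label{pro:level}
The function $F_g$ has level $N_g$ for every $g\in\Th$.
\end{pro}

\begin{proof}
Put $n=o(g)$ and $N=N_g$. By (Z1) and \eqref{eqn:rules}, both $\wT_g(\frac\tau3)=S_g(\frac\tau9)$ and $\vartheta^*$ are fixed by $\Gamma_0(N)\cap\Gamma^0(9)$. This group and $t^3$ generate $\Gamma:=\Gamma_0(N)\cap\Gamma^0(3)$, so $\Gamma$ fixes $P_g$. The cosets in $\Gamma\backslash\Gamma_0(N)$ are distinguished by their top rows, regarded as points of $\mathbb P^1(\mathbb F_3)$.

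Suppose that $3\mid n$. Then $1,t,t^2$ represent these cosets, so $U_g$ has level $N=n^2$. The elements $g$ and $gz$ have order $n$, so $\Gamma_0(n^2)$ fixes $T_g$ and $T_{gz}$. It fixes $S_{g^3}$ because $9N_{g^3}\mid n^2$, and it fixes $\vartheta$ by \eqref{eqn:rules}. So every term of \eqref{eqn:F} has level $N$.

Suppose now that $3\nmid n$. There is a fourth coset, represented by some $\sigma=\sm{9a}b{Nc}d$. We have
\[
S_g(\tfrac19\sigma\tau)=\wT_g\left(\sm{3a}b{Nc}{3d}(3\tau)\right)=\varepsilon S_g(\tau)
\]
with $\varepsilon^3=1$, because $\Gamma_0(N)$ fixes $\wT_g^3$ by (Z2). Also $\tau\mapsto\frac19\sigma\tau$ is an Atkin--Lehner involution of $\Gamma_0(9N)$, so $\varepsilon^2=1$. Hence $\varepsilon=1$, and $P_g|\sigma=S_g\vartheta$ by \eqref{eqn:rules}. The integrality in (Z1) gives $S_{g^3}=S_g$, and $S_g=T_{gz}$ by (Z2). Thus \eqref{eqn:F} becomes
\begin{equation}\label{eqn:Freg}
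3F_g=T_g\theta-T_{gz}\vartheta-U_g=T_g\theta-\sum_{\gamma\in\Gamma\backslash\Gamma_0(N)}P_g|\gamma,
\end{equation}
which has level $N$.
\end{proof}

\subsection{Poles}\label{sec:pol}

Throughout this subsection $g$ is $3$-regular, with symbol $n|h+\Sigma$.

\begin{lem}\label{lem:cusp}
Let $\gamma\in\SL_2(\ZZ)$.
\begin{enumerate}\itemsep0pt
\item[(a)] We have $T_g(\gamma\tau)=O(q^{-1})$, and $T_g(\gamma\tau)=O(q^{-\frac14})$ if $\gamma\notin\Gamma_0(n)$.
\item[(b)] If $\gamma\in\Gamma_0(9)$ then $(T_g-T_{gz})(\gamma\tau)=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $\gamma\infty=w\infty$ with $w$ as in \eqref{eqn:w}. Put $\delta=\gcd(am,cn)$, which is a multiple of $m$. Then $\gamma^{-1}w$ acts as $\tau\mapsto L\tau+x$ with $L=\delta^2/m$, so $T_g(\gamma\tau)=O(q^{-1/L})$. If $\delta=1$ then $L=1$ and $\gamma\in\Gamma_0(n)$. Otherwise $L\geq4$, because $m=1$ or $m\geq4$ by (Z2).

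(b) Both $\lambda_g$ and $\lambda_{gz}$ are defined on $\Delta:=\Gamma_0(9n|h)+\Sigma$. By \eqref{eqn:lambda}, their values on the three kinds of generator of $\Delta$ are
\[
1,\ \ex(-\tfrac1h),\ \ex(\pm\tfrac9h)\qquad\text{and}\qquad 1,\ \ex(-\tfrac3{3h}),\ \ex(\pm\tfrac3{3h}),
\]
with the same sign. These agree because $h\mid8$. So $T_g-T_{gz}$ transforms under $\Delta$ by a character. It vanishes at $\infty$, and therefore at every cusp in $\Delta\infty$.

It remains to show that $\gamma\infty\in\Delta\infty$ if either function has a pole there. If $T_g$ does, then $\gamma\infty=w\infty=\frac{am}{cn}$ with $w$ as in \eqref{eqn:w}, so $9\mid c$ and $w\in\Delta$. If $T_{gz}$ does, then $\gamma\infty=w\infty$ with $w=\frac1{\sqrt m}\sm{am}{b/3h}{3cn}{dm}$. Here $3\mid c$, and so $3\nmid a$. Multiplying $w$ on the right by $t^{k/3h}$ replaces $b$ by $b+amk$. So we can arrange that $3\mid b$, and then $w\in\Delta$.
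\end{proof}

\begin{pro}\label{pro:comp}
For $3$-regular $g$ we have $F^\pen_g=2F_g+\chi(g)\theta$.
\end{pro}

\begin{proof}
We first show that for $\gamma\in\SL_2(\ZZ)$,
\begin{equation}\label{eqn:polar}
F_g|\gamma=\begin{cases}\lambda_g(\gamma)\,q^{-\frac34}\ve_1+O(1)&\text{if }\gamma\in\Gamma_0(n),\\O(1)&\text{otherwise.}\end{cases}
\end{equation}
Since $3\nmid N_g$, we may multiply on the left by an element of $\Gamma_0(N_g)$ and assume that $\gamma\in\Gamma_0(9)$. Then $\gamma$ fixes $\vartheta$, and \eqref{eqn:Freg} gives
\[
3F_g|\gamma=(T_g-T_{gz})(\gamma\tau)\,\vartheta+T_g(\gamma\tau)\,(\theta-\vartheta)-U_g|\gamma .
\]
The first term is $O(1)$ by Lemma~\ref{lem:cusp}(b). We have $\theta-\vartheta=3q^{\frac14}\ve_1+O(q)$, so by Lemma~\ref{lem:cusp}(a) the second term is three times the right side of \eqref{eqn:polar}.

The function $U_g|\gamma$ is a sum of three functions $P_g|\gamma_1$, where $\gamma_1=\sm abcd$ has the same lower row as $\gamma$. Note that $3\nmid a$. Choose $\gamma_2\in\SL_2(\ZZ)$ with first column $(a,3c)$. Then for some integer $x$,
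\[
P_g|\gamma_1=\wT_g\left(\gamma_2\left(\tfrac{\tau+x}3\right)\right)\theta[\tfrac a3,\tfrac b3],
\qquad\text{and}\qquad\theta[\tfrac a3,\tfrac b3]=O(q^{\frac1{36}}).
\]
Recall that $\wT_g^3-T_g$ is constant. If $n\nmid c$ then $\gamma_2\notin\Gamma_0(n)$, so the first factor is $O(q^{-\frac1{36}})$ by Lemma~\ref{lem:cusp}(a), and $U_g|\gamma=O(1)$. If $n\mid c$ then the first factor is $O(q^{-\frac19})$, so \eqref{eqn:polar} holds with error $O(q^{-\frac1{12}})$. But in this case $\gamma t\gamma^{-1}\in\Gamma_0(n^2)$, so $t$ fixes $F_g|\gamma$. The exponents of $F_g|\gamma$ therefore lie in $\frac14\ZZ$, and the error is $O(1)$. This proves \eqref{eqn:polar}.

The characters $\lambda_g$ and $\gamma\mapsto\ex(\alpha_g\frac{cd}n)$ of $\Gamma_0(n)$ are trivial on $\Gamma_0(nh)$. They agree on $\sm10n1$ by Tables~\ref{tab:reg} and \ref{tab:alpha}, so they are equal. By (H2) and \eqref{eqn:polar}, the function
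\[
E:=F^\pen_g-2F_g-\chi(g)\theta
\]
is therefore bounded at every cusp. It has level $N_g$. Indeed, the multiplier of the Rademacher sum in $F^\pen_g$ is trivial on $\Gamma_0(N_g)$, and for $3$-regular $g$ the only theta correction other than $\theta$ has level $4$ and occurs for 4A and 28A (see \S~A.1 of \cite{DHR}).

By the Serre--Stark theorem and Table~\ref{tab:reg}, $\breve E$ is a linear combination of $\sum_sq^{s^2}$, $\sum_sq^{4s^2}$ and, only if $n=8$, of $\sum_sq^{16s^2}$. Its coefficients of $q^0$ and $q^1$ vanish by (H1) and \eqref{eqn:low}, so $E=0$ when $n\neq8$. For $n=8$ we need the coefficient of $q^4$ as well. Comparing terms of degree two in Proposition~\ref{pro:prod} gives
\[
\tr(g|W_4)=\tfrac12\left(\chi(g)^2+\chi(g^2)\right)-a_g(5).
\]
The triple $(\chi(g),\chi(g^2),a_g(5))$ is $(0,8,4)$ for 8A and $(0,0,0)$ for 8B. So this trace vanishes, and $E=0$ by (H1).
\end{proof}

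\subsection{Avatars}\label{sec:ava}

We now obtain Theorems 4.5 and 4.2 of \cite{DHR}, in that order. The first comes in a stronger form.

\begin{thm}[The avatar in weight one-half]\label{thm:half}
The virtual $\Th$-module $W$ of \eqref{eqn:W} is rational and weakly holomorphic of weight $\frac12$ and index $1$, and $\SQ(W)=\vn_{\rm 3C}$. Consequently $W_{\rm 3C}:=W^{\oplus3}$ is a module of the same kind with $\SQ(W_{\rm 3C})=(\vn_{\rm 3C})^{\otimes3}$. For $3$-regular $g$ its McKay--Thompson series $F_{{\rm 3C},g}$ satisfy
\[
3F^\pen_g=2F_{{\rm 3C},g}+3\tr(g|\mathbf{248})\,\theta .
\]
\end{thm}

\begin{proof}
Rationality was noted after \eqref{eqn:W}. Weak holomorphy follows from Proposition~\ref{pro:level} and \eqref{eqn:div}, and $\SQ(W)=\vn_{\rm 3C}$ is Proposition~\ref{pro:prod}. By \eqref{eqn:SQ}, $\SQ$ takes direct sums to tensor products. The last identity is Proposition~\ref{pro:comp} multiplied by $3$.
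\end{proof}

\begin{rmk}
The conditions in the theorem do not determine $W_{\rm 3C}$, and our module is not identical to the one tabulated in \cite{DHR}. For example, $W_5=2B^1_1-A_{11}-A_5-\mathbf 1$. An element of order $27$ has trace $-9$ on $W_5^{\oplus3}$, whereas the tabulated trace in degree $5$ is $0$. The tabulated module is not divisible by $3$ in that degree, so it does not yield a lift of $\vn_{\rm 3C}$ itself.
\end{rmk}

\begin{thm}[The avatar in weight zero]\label{thm:zero}
The functions $T^\pen_g$ are the McKay--Thompson series of a weakly holomorphic $\Th$-module $V^\pen$ of weight $0$. For $3$-regular $g$ we have $T^\pen_g=\wT_g^2$.
\end{thm}

\begin{proof}
Put $X=W^\pen$ and $V^\pen=\SQ(X)$. By Proposition~\ref{pro:comp}, the characters of $X_{m^2}-2X_0$ and $2W_{m^2}$ agree on all powers of a $3$-regular element $g$, for every $m>0$. So \eqref{eqn:SQ} and Proposition~\ref{pro:prod} give $T^\pen_g=(T^W_g)^2=\wT_g^2$.

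It remains to show that $T^\pen_g$ is modular and holomorphic on $\HH$ for arbitrary $g$. Let $n=o(g)$ and $N=n^2$. Write any $(i,j)\in\ZZ^2$ as $(0,k)\gamma$, with $k=\gcd(i,j)$ and $\gamma=\sm abcd\in\SL_2(\ZZ)$, and put
\[
F^{(i,j)}:=F^\pen_{g^k}\big|\gamma .
\]
This does not depend on the choice of $\gamma$, and it satisfies \eqref{eqn:cov}. It also depends only on $(i,j)\bmod N$. To see this, it suffices by \eqref{eqn:cov} to compare $(0,j)$ with a congruent pair $(0,k)\gamma$. Then $k':=\gcd(j,N)=\gcd(k,N)$, so $g^j$, $g^k$ and $g^{k'}$ generate the same group and have the same series. Moreover $\gamma\in\Gamma_0(N/k')$, and this group fixes that series by (H2) and \eqref{eqn:div}.

Next we find the polar terms. Write $k=k_0k_1$ with $k_0=\gcd(k,n)$, so that $k_1$ is prime to $n':=o(g^k)=n/k_0$. By (H2), $F^{(i,j)}$ is bounded unless $n'\mid c$, that is, unless $n\mid i$. In that case (H3) and the congruence $k_1^2\equiv1\bmod\gcd(n',24)$ give
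\[
\ex\left(\alpha_{g^k}\tfrac{cd}{n'}\right)=\ex\left(k_0k_1^2\alpha_g\tfrac{cd}{n'}\right)=\ex\left(\alpha_g\tfrac{ij}n\right).
\]
This is a character of $j\bmod N$. So the polar part of each $\check F_{i,l}$ in \eqref{eqn:check} is either $2q^{-\frac34}\ve_1$ or $0$.

The coefficient $\check C_l(D)$ of $\check F_{0,l}$ is the multiplicity of the eigenvalue $\ex(\frac lN)$ of $g$ on $X_D$, so it is an integer. By \eqref{eqn:cov}, any form in the space of \S~\ref{sec:lif} is determined by its components with $i=0$. Since that space has a rational basis, all coefficients of $\check F$ are rational. Choose an integer $M>0$ that clears the denominators of its finitely many constant terms.

The product \eqref{eqn:bor} for $M\check F$ is $(\Psi^X_g)^M$. By \S~\ref{sec:lif}, its order at each point of $\HH$ is a non-negative multiple of $M$. So $\Psi^X_g$ extends holomorphically to $\HH$, and is modular of weight $\check C_0(0)$ with a character of finite order. This is also the weight of $\eta^X_g$, which has no zeros in $\HH$. Therefore $T^\pen_g=\Psi^X_g/\eta^X_g$ is a weakly holomorphic modular function for a subgroup of finite index in $\SL_2(\ZZ)$.
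\end{proof}

\begin{rmk}
The subgroup just obtained may be taken to be a congruence subgroup. Indeed $T^\pen_g$ has integer coefficients, and by \cite{CDT} a weakly holomorphic modular function with integer coefficients for a subgroup of finite index is modular for a congruence subgroup.
\end{rmk}

\section{Summary and Outlook}\label{sec:sum}

We have derived the avatar in weight one-half, and the comparison between the two Thompson moonshines, from the single formula \eqref{eqn:W}. This formula treats square and non-square discriminants alike, so it accounts for the appearance of $\Th$ in every coefficient of $f_3$. By Proposition~\ref{pro:comp} it also expresses the $3$-modular Brauer character of $W^\pen$ in terms of $\vn$ and $\vn_{\rm 3C}$.

Two questions remain. Since \eqref{eqn:W} is an alternating sum, one may ask whether it is the Euler characteristic of a natural complex. One may also ask whether other twisted diagonals, such as those for the class 8C of the monster, produce the further avatars proposed in \S~4.4 of \cite{DHR}.

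\appendix
\section{Forms}\label{app}

Table~\ref{tab:reg} lists the $3$-regular classes of $\Th$, with the monster classes of $g$ and $gz$ and the symbol of $g$ from \cite{CN}. The last column is the number $\pm\frac1h\bmod1$ of \eqref{eqn:lambda}.

Table~\ref{tab:alpha} lists the non-zero $\alpha_g$. An entry $n|h_v$ for $F^\pen_g$ in \S~A.1 of \cite{DHR} corresponds to $\alpha_g=v/h$, with the convention for Rademacher sums in \S~3.4 there. We include the classes of $g^p$ for the primes $p\mid o(g)$, in increasing order of $p$, so that (H3) can be checked. The powers of an unlisted class are unlisted.

\begin{table}[ht]
\centering\small
\caption{The $3$-regular classes.}\label{tab:reg}
\begin{tabular}{cccccc}\toprule
$[g]$ in $\Th$&$[g]$ in $\MM$&$[gz]$ in $\MM$&$n|h+\Sigma$&$N_g$&$\pm1/h$\\\midrule
1A&1A&3C&$1$&1&0\\
2A&2B&6F&$2$&2&0\\
4A&4A&12D&$4+4$&4&0\\
4B&4D&12J&$4|2$&8&1/2\\
5A&5B&15D&$5$&5&0\\
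7A&7A&21C&$7+7$&7&0\\
8A&8B&24E&$8|2+4$&16&1/2\\
8B&8F&24J&$8|4$&32&3/4\\
10A&10D&30E&$10+10$&10&0\\
13A&13A&39B&$13+13$&13&0\\
14A&14B&42C&$14+7$&14&0\\
19A&19A&57A&$19+19$&19&0\\
20A&20E&60F&$20|2+10$&40&1/2\\
28A&28B&84C&$28+4,7,28$&28&0\\
31AB&31AB&93AB&$31+31$&31&0\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{The non-zero $\alpha_g$.}\label{tab:alpha}
\begin{tabular}{ccl@{\qquad}ccl}\toprule
$[g]$&$\alpha_g$&$[g^p]$&$[g]$&$\alpha_g$&$[g^p]$\\\midrule
3A&2/3&1A&15AB&2/3&5A, 3C\\
3C&1/3&1A&18B&1/3&9C, 6C\\
4B&1/2&2A&20A&1/2&10A, 4B\\
6A&2/3&3C, 2A&21A&2/3&7A, 3A\\
6B&1/3&3A, 2A&24AB&5/6&12AB, 8A\\
8A&1/2&4A&24CD&11/12&12D, 8B\\
8B&3/4&4B&27ABC&2/3&9B\\
9C&2/3&3B&30AB&1/3&15AB, 10A, 6A\\
12AB&2/3&6B, 4A&39AB&2/3&13A, 3A\\
12D&5/6&6A, 4B&&&\\\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
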